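# A sharp Jeans–virial inequality for a cloud of stars obtained from the collisionless Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a spherical cloud of stars with a zero first moment and a non-zero second moment of the gravitational field is studied without any closure of the moment equations. The cloud is confined to a ball of radius $R$, has mean density $\rho_0$, and is described by an arbitrary non-increasing function of the star energy. It is proved that a cloud whose kinetic and gravitational energy densities satisfy $2T+W\le(4\pi/23)G\rho_0^2R^2$ has a growing quadrupole mode, and the growth rate is bounded from below. If the central density is at least $\rho_0$, stability requires $2T+W\ge(36\pi/5j^2)G\rho_0^2R^2$, where $j=\tan j\approx4.493$. Both the coefficient of $W$ and the constant in this inequality are optimal. It contains the virial condition and the Jeans criterion as limiting cases and gives the critical radius of the cloud.

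## I. Introduction

The masses, sizes and velocity dispersions of observed star clusters are usually related through two classical results. The virial theorem describes a bound system in equilibrium, while the Jeans criterion describes the stability of a uniform medium. A large cloud with strong density contrasts lies between these cases.

In this paper, we aim to find one stability condition that covers the whole range and involves only the size, the mean density, and the second moments of the velocity and of the gravitational field.

For a uniform isotropic gas of stars, perturbations grow when their wavenumber is below [1–3]
$$k_J=\sqrt{4\pi G\rho_0\langle v^{-2}\rangle}.\tag{1}$$
Corrections for turbulence [4], post-Newtonian gravity [5] and, recently, stratification of a gas [6,7] have been studied. Isolated spherical systems whose distribution function decreases with energy are stable [8–11]. General instability tests for non-uniform systems exist [12,13], but they need the full distribution function and the orbits.

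Stupka, Kopteva, Saliuk and Bormotova [14] included the second moment of the field $\mathbf g$ in the Jeans equations. They closed the system with a factorized third velocity moment and an approximate equation for $\langle g_ig_k\rangle$, and obtained transverse waves with the squared speed
$$u_\perp^2=\frac13\left(\langle v^2\rangle-\frac{\langle g^2\rangle}{8\pi G\rho_0}\right)=\frac{2T+W}{3\rho_0}.\tag{2}$$
Here $2T=\rho_0\langle v^2\rangle$ and $W=-\langle g^2\rangle/8\pi G$. Their stability condition is $2T+W\ge0$. It depends on the closure, and it is satisfied by every uniform cloud, including the Jeans-unstable ones.

In this study, we show that the combination (2) controls stability in the exact kinetic theory, and that it must exceed a strictly positive threshold. For centrally condensed clouds the optimal condition is
$$\frac53\,u_\perp^2\,\frac{j^2}{R^2}\ge4\pi G\rho_0.\tag{3}$$
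We use $u_\perp^2$ only as a notation for (2) and do not assume that such waves propagate. We know of no earlier closure-free bound of this kind for non-uniform clouds.

Section II defines the cloud and derives two virial identities. Section III treats small oscillations. Section IV proves the stability conditions and the optimality of (3). Section V summarizes the results.

## II. Jeans equations with the exact second moments

The stars move in the ball $r\le R$, are reflected specularly at its boundary, and obey
$$\partial_tf+v_i\partial_if-\partial_i\Phi\,\frac{\partial f}{\partial v_i}=0,\qquad \Delta\Phi=4\pi G(\rho-\rho_0),\tag{4}$$
where $\rho=\int f\,d^3v$. Angular brackets denote volume averages, except that velocity moments are weighted by mass. Subtracting $\rho_0=\langle\rho\rangle$ is the usual Jeans prescription [15].

The field $\mathbf g=-\nabla\Phi$ is the Newtonian field of the contrast $\rho-\rho_0$ in the ball, with its volume average removed. Thus $\langle\mathbf g\rangle=0$, as in [14].

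An equilibrium cloud has $f=F(E)$, where $E=v^2/2+\Phi(r)$. We assume that $F$ is absolutely continuous and non-increasing, and that the kinetic energy is finite. The density contrast may be arbitrarily large. The tensors $\langle v_iv_k\rangle$ and $\langle g_ig_k\rangle$ are then isotropic, so volume averages play the role of the statistical averages of [14].

We use units with $R=\rho_0=4\pi G=1$, set $\langle\Phi\rangle=0$, and write $g=\Phi'(r)$. With $w=\sqrt{2(E-\Phi)_+}$, the density, the pressure and $V=-d\rho/d\Phi$ are
$$\rho=\frac{4\pi}{3}\!\int\! w^3|F'|dE,\quad P=\frac{4\pi}{15}\!\int\! w^5|F'|dE,\quad V=4\pi\!\int\! w|F'|dE.\tag{5}$$
Hence $V$ is non-increasing in $\Phi$. The Minkowski inequality in $L^{3/2}$ shows that $\rho^{2/3}$ is convex in $\Phi$, and the Cauchy–Schwarz inequality gives
$$\rho^2\le\tfrac53PV.\tag{6}$$
Equality in (6) is approached when $F$ tends to a step function. Integration by parts also gives
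$$\begin{gathered}\int|F'|d^3v=V,\qquad\int|F'|v_iv_k\,d^3v=\rho\,\delta_{ik},\\ \int|F'|v_iv_kv_lv_m\,d^3v=P(\delta_{ik}\delta_{lm}+\delta_{il}\delta_{km}+\delta_{im}\delta_{kl}).\end{gathered}\tag{7}$$

The stationary Jeans and Poisson equations are
$$P'=-\rho g,\qquad g'+\frac{2g}{r}=\rho-1,\qquad g(0)=g(1)=0.\tag{8}$$
They imply
$$g''+\frac{2g'}r-\frac{2g}{r^2}+Vg=0,\tag{9}$$
and, for the radial momentum flux density $H=P+\Phi+g^2/2$,
$$H'=-2g^2/r.\tag{10}$$
Since $2T+W=\langle3H-2g^2\rangle$, integration of $(r^3H)'$ and $(r^4H)'$ yields
$$2T+W=3H(1)=4\langle r(P+\Phi)\rangle.$$

For any radial function $\chi$, Eq. (8) gives $\langle(\rho-1)\chi\rangle=-3\int_0^1r^2g\chi'dr$. We apply this with $\chi=r^2$ and with $\chi=p(r)=r^2/2-r^3/3$. Using $\Phi(1)=\int_0^1r^3g\,dr$ and $4\langle r\Phi\rangle=3\int_0^1r^3(1-r)g\,dr$, we obtain two identities of the Pohozaev type [16]:
$$2T+W=3(P_1+A),\qquad A=\Phi(1)=\tfrac16\left\langle\rho\left(\tfrac35-r^2\right)\right\rangle,\tag{11}$$
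$$2T+W=4\langle rP\rangle+\tfrac2{15}-\langle\rho p\rangle.\tag{12}$$
The subscript 1 on $P$, $\rho$ and $V$ denotes the value at $r=1$.

## III. Small oscillations in the kinetic theory

We call a cloud *stable* if the linearization of (4) has no mode $e^{\lambda t}$ with $\operatorname{Re}\lambda>0$. The reduction in this section follows [8,12,13]. We give it in full because of the wall and the background.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and the norm with the weight $|F'|\,d^3x\,d^3v$. The derivative $D$ along the reflected equilibrium orbits is skew-adjoint. The projection $\Pi$ onto its kernel is the time average along an orbit.

Expand the potential perturbation as $\phi=\sum\varphi_{lm}(r)Y_{lm}$, with orthonormal real harmonics. Conservation of mass and the condition $\langle\mathbf g\rangle=0$ give $\varphi_{lm}(1)=0$ for $l=0,1$. On such functions in $H^1$, the Poisson equation corresponds to the form
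$$\mathcal E(\phi)=\int|\nabla\phi|^2d^3x+\sum_{l\ge2,\,m}(l+1)\varphi_{lm}(1)^2.\tag{13}$$

For a growing mode, $\delta f=F'D(\lambda+D)^{-1}\phi$. Only the part even in $\mathbf v$ contributes to the density. The modes are therefore the solutions of
$$\mathcal E(\chi,\phi)=K_\lambda(\chi,\phi)\equiv\left(\chi,\frac{-D^2}{\lambda^2-D^2}\,\phi\right)\quad\text{for all }\chi.\tag{14}$$

For real $\lambda>0$, the form $K_\lambda$ is symmetric. By (7), it is bounded both by $\int V\phi^2$ and by $\lambda^{-2}\int\rho|\nabla\phi|^2$. The first bound and Rellich's theorem show that $\mu(\lambda)=\max_\phi K_\lambda(\phi)/\mathcal E(\phi)$ is attained. The function $\mu$ is continuous, since $|\partial_\lambda K_\lambda|\le2K_\lambda/\lambda$, and it tends to zero as $\lambda\to\infty$. Thus $\mu(\lambda_0)\ge1$ implies a mode with $\lambda\ge\lambda_0$. The same holds for each $l$ separately.

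For $h$ in the domain of $D$, the Cauchy–Schwarz inequality gives
$$(\phi,Dh)^2\le K_\lambda(\phi)\left(\|Dh\|^2+\lambda^2\|h\|^2\right).$$
Also $x^2/\mathcal E\ge2x-\mathcal E$ for every real $x$. Hence a mode with $\lambda\ge\lambda_0>0$ exists whenever some $\phi$ and $h\ne0$ satisfy
$$2(\phi,Dh)-\mathcal E(\phi)-\|Dh\|^2\ge\lambda_0^2\|h\|^2.\tag{15}$$

As $\lambda\to0$, $K_\lambda(\phi)$ increases to $\|\phi-\Pi\phi\|^2$. Moreover, the imaginary part of (14) with $\chi=\bar\phi$ forces $\lambda^2$ to be real, so every growing mode has real $\lambda$. Consequently, the cloud is stable if and only if
$$Q(\phi)=\mathcal E(\phi)-\int V\phi^2d^3x+\|\Pi\phi\|^2\ge0\quad\text{for all }\phi.\tag{16}$$

## IV. Stability of the cloud of stars

### Transverse displacements

Let $Y$ be a normalized harmonic with $l=2$, and take
$$h=\mathbf v\cdot\boldsymbol\xi,\qquad\boldsymbol\xi=r^{5/2}\nabla Y.$$
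This displacement is transverse to the equilibrium field, although it is not divergence-free. It is tangent to the wall, so reflections preserve $h$, and $Dh=v_iv_ke_{ik}$, where $e_{ik}=\frac12(\partial_i\xi_k+\partial_k\xi_i)$.

We have $\operatorname{div}\boldsymbol\xi=-6r^{1/2}Y$. On the unit sphere, the squared gradient and the squared Hessian of $Y$ integrate to $6$ and $30$. Therefore $\int2e_{ik}e_{ik}\,d\Omega=(60+\frac32)r$, and (7) gives
$$\|Dh\|^2=\int P\left[(\operatorname{div}\boldsymbol\xi)^2+2e_{ik}e_{ik}\right]d^3x=\tfrac{65}2\langle rP\rangle,$$
$$\|h\|^2=2\langle\rho r^3\rangle\le2.$$

Now choose $\phi=-\frac{65}{32}r^{-1/2}p(r)Y$. For $\phi=\varphi Y$ with $l=2$, Eq. (13) reads $\mathcal E=\int_0^1(\varphi'+3\varphi/r)^2r^2dr$. Thus
$$2(\phi,Dh)=2\int\phi\rho\operatorname{div}\boldsymbol\xi\,d^3x=\tfrac{65}8\langle\rho p\rangle,$$
$$\mathcal E(\phi)=\left(\tfrac{65}{32}\right)^2\int_0^1r^3\left(\tfrac94-\tfrac{11}6r\right)^2dr=\left(\tfrac{65}{32}\right)^2\tfrac{1519}{8640}.$$
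The profile of the cloud enters only through the combination in (12). The left-hand side of (15) therefore equals
$$\tfrac{65}8\left[c-(2T+W)\right],\qquad c=\tfrac2{15}-\tfrac{65}{128}\cdot\tfrac{1519}{8640}=0.04405\ldots>\tfrac1{23}.$$

We restore the units and write $\omega_J^2=4\pi G\rho_0$. **Every cloud with $3u_\perp^2\le\omega_J^2R^2/23$ has a growing quadrupole mode with**
$$\lambda^2\ge\frac{65}{16}\left(\frac{\omega_J^2}{23}-\frac{3u_\perp^2}{R^2}\right).\tag{17}$$
**In particular, every stable cloud satisfies**
$$2T+W>\frac{4\pi}{23}G\rho_0^2R^2.\tag{18}$$
A cloud at the limit $2T+W=0$, which is marginal in [14], is unstable with $\lambda>0.42\,\omega_J$.

### Dipole modes

From now on we consider centrally condensed clouds, meaning $\rho(0)\ge1$. Let $j$ be the first positive root of $\tan j=j$, and define
$$y(r)=1-\frac{\sin jr}{r\sin j},\qquad z=-y'.$$
The function $y$ decreases from $1+\sqrt{1+j^2}<6$ to $0$, and
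$$-\Delta y=j^2(y-1),\qquad y'(1)=0,\qquad\langle y\rangle=1,\qquad\langle y^2\rangle=\tfrac52.\tag{19}$$
The function $z$ is positive in $(0,1)$ and solves (9) with $j^2$ in place of $V$.

Consider a dipole perturbation $\phi=\varphi(r)Y_{10}$. Successive radial periods of an orbit are copies of one another, rotated in the orbital plane through an angle $\Theta$. Summing the geometric series shows that $\Pi\phi=0$ on every orbit with $\Theta\notin2\pi\mathbb Z$.

If $\rho(0)=1$, uniqueness for the radial Poisson equation makes the cloud uniform. The orbits consist of chords, so $0<\Theta<\pi$ and $Q(zY_{10})=(j^2-V)\int z^2r^2dr$. Stability requires $V\le j^2$, and (6) gives
$$2T+W=3P\ge\frac9{5j^2}.\tag{20}$$

If $\rho(0)>1$, then $g>0$ near the centre. Suppose that $g$ has a first zero $b<1$. We show that the cloud is then unstable.

By uniqueness again, $g'(b)<0$, that is, $\rho(b)<1$. Hence $P+\Phi$, regarded as a function of $\Phi$, increases for $\Phi\ge\Phi(b)$. Equation (10) shows that $P+\Phi$ is smaller at every $r>b$ than at $b$. Therefore $\Phi(r)<\Phi(b)$ for all $r>b$, and every orbit that crosses $r=b$ reaches the wall.

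Following an idea used by Lin [17] for plasma waves, we cut off the translation mode at its node. Put $\phi_0=gY_{10}$ for $r<b$ and $\phi_0=0$ for $r\ge b$. On orbits confined to $r\le b$, $\phi_0$ is proportional to $Dv_3$ and has zero time average. On orbits confined to $r\ge b$, it vanishes.

A crossing orbit with pericentre $a$ and angular momentum $L=s^{-1/2}$ has
$$\Theta=2\int_a^1\frac{dr}{r^2\sqrt{a^{-2}-r^{-2}-2s[\Phi(r)-\Phi(a)]}}.$$
We may discard radial orbits and those with a degenerate turning point, which form a null set by Sard's theorem. For fixed $a$, the remaining values of $s$ form an interval on which $\Theta$ is strictly convex. So $\Theta\in2\pi\mathbb Z$ for only countably many $s$.

By Fubini's theorem, the resonant pairs $(a,L)$ form a null set. So do the corresponding pairs $(E,L)$, because $E=\Phi(a)+L^2/2a^2$ is continuously differentiable, and so do the corresponding points of phase space. Thus $\Pi\phi_0=0$.

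For smooth $\chi(r)$ supported near $b$, integration by parts with (9) now gives
$$Q(\phi_0+\varepsilon\chi Y_{10})=2\varepsilon b^2g'(b)\chi(b)+O(\varepsilon^2).$$
This is negative for a suitable $\varepsilon\chi$. Therefore a stable cloud with $\rho(0)>1$ has $g>0$ throughout $0<r<1$.

### The critical radius

Let $g>0$ in $(0,1)$, and put $\psi=\Phi(1)-\Phi$, so that $\langle\psi\rangle=A>0$. The Wronskian $S=r^2(g'z-gz')$ vanishes at both ends and obeys
$$S'=(j^2-V)r^2gz.$$
Since $V$ is non-increasing in $r$, we have $S\le0$. Hence $d\psi/dy=g/z$ is non-increasing in $r$, which means that $\psi$ is a convex function of $y$. The same holds for $\rho-\rho_1$, and both functions vanish at $y=0$.

It follows that each of the functions
$$\rho-\rho_1-(1-\rho_1)y,\qquad\psi/A-y$$
has zero mean and changes sign at most once, from plus to minus, as $r$ grows. The product of either with a decreasing function of $r$ therefore has a non-negative mean.

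We apply this to the first function and $\frac35-r^2$. Equation (19) gives $\langle(\frac35-r^2)y\rangle=6/j^2$, so (11) yields
$$j^2A\ge1-\rho_1.\tag{21}$$
If $\rho_1=0$, then $2T+W\ge3/j^2$, which is stronger than (20).

Otherwise, define
$$t=\frac{2V_1A}{3\rho_1}>0,\qquad n=\frac1{\rho_1}-1,\qquad\kappa=\frac{2n}{3t}.$$
Convexity of $\rho^{2/3}$ gives $\rho\ge\rho_1(1+t\psi/A)^{3/2}$. We bound this convex function of $\psi/A$ by its tangent at $y$, and use the sign property of $\psi/A-y$. Averaging gives
$$1+n\ge\langle(1+ty)^{3/2}\rangle.$$
For $x\ge0$, the function $(1+x)^{3/2}$ is at least $1+\frac32x$ and at least $1+\frac32x+\frac38x^2(1-x/6)$. With (19) and $y<6$, we find
$$\kappa\ge1,\qquad\kappa\ge1+\tfrac58t(1-t).\tag{22}$$

Inequality (6) at the wall reads $P_1\ge2\rho_1A/5t$. Together with (21), it gives
$$j^2(P_1+A)\ge\frac n{1+n}+\frac{3\kappa}{5(1+n)^2}.$$
The right-hand side exceeds $\frac35$ exactly when
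$$\kappa>1+\tfrac13n-\tfrac23n^2.\tag{23}$$
The right-hand side of (23) never exceeds $\frac{25}{24}$, so (23) holds if $\kappa>\frac{25}{24}$. If $\kappa\le\frac{25}{24}$, we substitute $n=\frac32\kappa t$ and use (22):
$$1+\tfrac13n-\tfrac23n^2\le1+\tfrac{25}{48}t-\tfrac32t^2<1+\tfrac58t(1-t)\le\kappa.$$
Hence $2T+W>9/5j^2$ in both cases.

Together with (20), this proves the main result. **Every stable centrally condensed cloud satisfies**
$$\boxed{\;2T+W\ge\frac{36\pi}{5j^2}\,G\rho_0^2R^2\;}\tag{24}$$
which is (3). Equivalently, its radius obeys
$$R\le j\sqrt{\frac5{36\pi G\rho_0}\left(\langle v^2\rangle-\frac{\langle g^2\rangle}{8\pi G\rho_0}\right)}.\tag{25}$$

### Optimality

We first show that a cloud with $g>0$ in $(0,1)$ has no growing non-radial mode, in analogy with Antonov's theorem [18]. By (16), it is enough to prove $\mathcal E(\phi)\ge\int V\phi^2$. For $l=1$, Eq. (9) turns the difference of the two sides into $\int g^2[(\varphi/g)']^2r^2dr\ge0$.

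For $l\ge2$ it suffices to treat $l=2$. The function $q=g/r-g'$ is the mean density inside $r$ minus $\rho(r)$, so it is positive. It satisfies
$$q'+\frac{3q}r=Vg,\qquad-q''-\frac{2q'}r+\frac{6q}{r^2}-Vq=-V'g,$$
where $V'\le0$ is understood as a measure. Since $g(1)=0$, the boundary term cancels, and the difference equals
$$\int q^2[(\varphi/q)']^2r^2dr-\int\frac{\varphi^2}q\,g\,r^2\,dV\ge0.$$

Now take a uniform cloud with $V=j^2$. The same argument applies with $z$ and the spherical Bessel function $j_2(jr)$ in place of $g$ and $q$. For radial $\phi$,
$$\|\phi-\Pi\phi\|^2\le V\int(\phi-\langle\phi\rangle)^2d^3x\le\mathcal E(\phi),$$
because $j^2$ is the first non-zero radial Neumann eigenvalue. These clouds are stable, have $W=0$, and approach equality in (24) as $F$ tends to a step function.

For the opposite limit, take $F\propto(E_0-E)_+$. After scaling, $\theta=E_0-\Phi$ solves $\Delta\theta=\epsilon-\theta_+^{5/2}$ with $\theta(0)=1$, where $\epsilon$ is the background density. For small $\epsilon$, the solution decreases to a zero close to that of the Lane–Emden solution. Further out, $\theta'$ first vanishes at a radius of order $\epsilon^{-1/3}$, which we take as $R$.

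This gives clouds with $g>0$ whose stars lie in $r\le r_0$, with $r_0\to0$ in our units. For $r_0^3\le\frac14$, we have $g/r\ge1$ wherever there are stars.

The radial stability of these clouds follows from the argument of [9,10]. For radial $\phi$, solve $Dh=\phi-\Pi\phi$ with $h=0$ at the turning points. Between these points, $\zeta=r\dot r$ has a fixed sign and obeys $\ddot\zeta+(\rho-1+g/r)\zeta=0$. Sturm comparison then gives $\|Dh\|^2\ge\|\sqrt\rho\,h\|^2$. Hence, by (7),
$$\|Dh\|^2=-(\phi'v_r,h)\le\mathcal E(\phi)^{1/2}\|\sqrt\rho\,h\|\le\mathcal E(\phi)^{1/2}\|Dh\|,$$
and (16) holds.

For these stable clouds, (11) gives $2T+W\le\frac3{10}$. Meanwhile $|W|\to\infty$, because $g=(1-r^3)/3r^2$ for $r>r_0$. Thus $2T/|W|\to1$.

Consequently, **if $2T\ge\alpha|W|+\beta G\rho_0^2R^2$ holds for all stable centrally condensed clouds, then $\alpha\le1$ and $\beta\le36\pi/5j^2$.** Inequality (24) attains both values at once.

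The condition is necessary but not sufficient. In a uniform cloud, a cold component can raise $V=\rho_0\langle v^{-2}\rangle$ above $j^2$ at any fixed $\langle v^2\rangle$.

### Clouds without a wall

The combination $2T+W$ also appears in the absence of a wall. Consider a periodic cube of side $2\pi/k$, and an equilibrium $F(E)$ whose potential is independent of $x_1$ but otherwise arbitrary. This includes any pattern of parallel sheets and filaments.

The derivation of (15) is unchanged, with $\mathcal E=\int|\nabla\phi|^2/4\pi G$ on functions of zero mean. We take $h=v_1\sin kx_1$ and maximize over $\phi$. In terms of the Fourier coefficients $\rho_{\mathbf q}$ of the density, (15) becomes
$$4\pi Gk^2\sum_{\mathbf q}\frac{|\rho_{\mathbf q}|^2}{|\mathbf q|^2+k^2}-2Tk^2\ge\lambda_0^2\rho_0.$$
Every non-zero $\mathbf q$ has $|\mathbf q|\ge k$, and $|W|=2\pi G\sum_{\mathbf q\ne0}|\rho_{\mathbf q}|^2/|\mathbf q|^2$. So there is a growing mode with
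$$\lambda^2\ge\omega_J^2-3u_\perp^2k^2\tag{26}$$
whenever the right-hand side is positive.

Finally, Ref. [14] applies the bound $R^2\le5\langle v^2\rangle/4\pi G\rho_0$ to observed clusters, using the full energy of a uniform sphere. The appropriate comparison there is an isolated cluster with no background, of mass $M$, outer radius $R$ and potential energy $U$.

For such a cluster, (5) gives $P\le\frac25\rho[\Phi(R)-\Phi]$. The ordinary virial theorem then yields $|U|=3\int P\,d^3x\le\frac65(2|U|-GM^2/R)$. Hence $M\langle v^2\rangle=|U|\ge\frac67GM^2/R$, that is,
$$R^2\le\frac{7\langle v^2\rangle}{8\pi G\rho_0}.\tag{27}$$
This elementary step is the classical calculation for polytropes [19], written as an inequality. It lowers the radius of [14] by the factor $\sqrt{7/10}$, and the polytrope of index $3/2$ shows that it is sharp.

## V. Conclusions

The virial condition proposed in [14] is a necessary condition for stability in the exact collisionless theory of a confined spherical cloud, and it holds with a strictly positive margin. One transverse displacement proves this for every non-increasing $F(E)$ and gives the growth rate (17).

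For centrally condensed clouds, the optimal form is (24), with the critical radius (25). In the uniform limit it is the Jeans criterion for the step distribution. In the strongly clustered limit it becomes the virial theorem.

The best constant for hollow clouds, with $\rho(0)<\rho_0$, remains undetermined. Anisotropic velocity distributions and fully three-dimensional random equilibria are not covered by these proofs.

## References

1. J. H. Jeans, Phil. Trans. R. Soc. A **199**, 1 (1902).
2. D. Lynden-Bell, Mon. Not. R. Astron. Soc. **124**, 279 (1962).
3. P.-H. Chavanis, arXiv:1002.0291.
4. S. Chandrasekhar, Proc. R. Soc. A **210**, 26 (1951).
5. G. M. Kremer, Eur. Phys. J. C **81**, 927 (2021).
6. C. Nipoti, arXiv:2601.07929.
7. M. Roshan and A. Habibi, arXiv:2607.23656.
8. V. A. Antonov, Sov. Astron. **4**, 859 (1961).
9. J.-P. Doremus, M. R. Feix and G. Baumann, Phys. Rev. Lett. **26**, 725 (1971).
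10. H. E. Kandrup and J. F. Sygnet, Astrophys. J. **298**, 27 (1985).
11. M. Lemou, F. Méhats and P. Raphaël, Invent. Math. **187**, 145 (2012).
12. J. Goodman, Astrophys. J. **329**, 612 (1988).
13. Y. Guo and Z. Lin, Commun. Math. Phys. **279**, 789 (2008).
14. A. A. Stupka, E. M. Kopteva, M. A. Saliuk and I. M. Bormotova, arXiv:2208.07695.
15. M. K.-H. Kiessling, Adv. Appl. Math. **31**, 132 (2003).
16. S. I. Pohozaev, Sov. Math. Dokl. **6**, 1408 (1965).
17. Z. Lin, Math. Res. Lett. **8**, 521 (2001).
18. J. Binney and S. Tremaine, *Galactic Dynamics*, 2nd ed. (Princeton University Press, 2008), Ch. 5.
19. S. Chandrasekhar, *An Introduction to the Study of Stellar Structure* (University of Chicago Press, 1939), Ch. IV.
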